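\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\cF{{\cal F}}
\def\R{\mathbb R}
\def\TT{\mathbb T}
\def\LL{\mathbb L}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\Cov{\mathrm{Cov}}
\newcommand{\stat}[2]{\medskip\textbf{#1} {\itshape #2}\par\medskip}
\newcommand{\pf}{\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{\bf Minimax Real-Time Selection and \\ Ranking of Brownian Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
A Brownian particle with an unknown drift vector is observed in $N$
dimensions, continuously or at equidistant times. The task is to
select the coordinate with the largest drift, or more generally to
rank the coordinates in groups, when the groups are only known to be
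separated by a given gap. This is the sequential form of Bechhofer's
problem. For selecting the best coordinate we show that the Bayes rule
for detecting a single drifting coordinate is exactly minimax, for
every $N$ and every price of a wrong decision. For every ranking goal
and all sufficiently small $\alpha$ we show that the corresponding
Bayes rule exactly minimises the largest expected observation time
among all rules whose error probabilities do not exceed $\alpha$. We
know of no earlier exact solution to either problem with $N\ge3$.
\end{quote}

\section{Introduction}

Suppose that a Brownian particle moves in $N\ge2$ dimensions and that
none of its $N$ drifts is known. Watching the particle, one wishes to
name the coordinate with the largest drift, or several such
coordinates, or to put all coordinates in order, and to do so quickly
and reliably. Following Bechhofer \cite{Be}, performance is measured
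at the drift vectors in which the groups to be told apart are
separated by at least a given gap. These vectors form the
\emph{preference zone}. When the particle is inspected at equidistant
times, this is the classical problem of ranking $N$ normal means with
a common known variance by taking one observation from each population
at every stage. Our aim is to find rules whose worst performance over
the preference zone is the best possible.

There are two standard formulations. In the \emph{Lagrangian} problem
one minimises the largest value of the expected observation time plus
$c$ times the error probability. In the \emph{constrained} problem one
minimises the largest expected observation time, subject to the error
probability being at most $\alpha$ throughout the preference zone.

For $N=2$ both problems are solved by the sequential probability ratio
test (see \cite{WW} and \cite[Chapter 4]{Sh}). If the observation time
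has to be fixed in advance, then Bechhofer's rule is optimal for every
$N$ by a theorem of Hall \cite{Ha}. In both cases the worst drift
vectors are the \emph{slippage configurations}, in which the drifts
are equal within the groups and the gaps between the groups are as
small as allowed.

For $N\ge3$ many sequential rules are known to meet the error
constraint. The basic one is due to Bechhofer, Kiefer and Sobel
\cite{BKS}. It stops when the posterior probability of some slippage
configuration reaches $1-\alpha$. Rules that also discard populations
along the way were given in \cite{Pa}, \cite{KN} and \cite{Fr} among
others (see \cite{HFL} for a survey, and \cite{CLH} for recent work on
criteria that add the sampling cost to the selection loss). The
optimal terminal decision is known in great generality \cite{GM}. The
optimality results for the stopping time that we are aware of are
asymptotic as $\alpha\to0$ (see \cite{KS} for composite hypotheses,
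and \cite{Lo} and \cite{DTV} for finitely many simple ones).
Sufficient conditions for exact minimax optimality are given in
\cite{FZP} for a different model, in which nature may change the law
of the observations as the test proceeds.

If the drift vector is known to be a slippage configuration, then the
Lagrangian problem becomes an optimal stopping problem for the
posterior probabilities. Ernst, Peskir and Zhou \cite{EPZ} solved it
for one drifting coordinate among three (see \cite{SKS} for the
version in which only one coordinate is observed at a time). They
found that the optimal boundaries are curved and \emph{non-monotone}.
This is the obstacle to handling unknown drifts. Lowering an inferior
coordinate can move the particle out of the correct stopping set, and
it can also move it into a wrong one. The pathwise comparison that
works for $N=2$ therefore fails. So does the argument of \cite{BKS},
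which needs a constant threshold for the posterior probability.

We show that the slippage configurations are least favourable
nevertheless. For selecting the best coordinate, the Bayes rule for
the uniform prior on these configurations solves the Lagrangian
problem for \emph{every} $N$ and $c$ (Theorem 4). For \emph{every}
ranking goal, such a Bayes rule solves the constrained problem
\emph{exactly} at each level $\alpha$ below a positive threshold
(Theorem 11). Both results hold in continuous and in discrete time. In
particular, the rule of \cite{EPZ} remains optimal when all three
drifts are unknown, while the rule of \cite{BKS} is not optimal. The
threshold in Theorem 11 is not made explicit, and we show by an
example that some restriction on the level is needed. All coordinates
are observed together throughout, so adaptive allocation of the
observations is not considered.

\section{Outline of the paper}

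Section 3 states the two minimax problems and recalls the Bayes
problem that bounds them from below. Sections 4 and 5 deal with the
Lagrangian problem. In Section 4 we compute the posterior
probabilities as if the drift vector were a slippage configuration,
and show that each symmetric concave function of them decreases at
least as fast on average when the drift vector is a random permutation
of any point of the preference zone. In Section 5 we apply this to the
Bayes value function.

Sections 6--10 deal with the constrained problem, in which the
observation time and the error probability have to be bounded
separately. In Section 6 we locate the Bayes stopping sets by means of
a one-sided stopping problem whose stopping set is monotone. In
Section 7 we expand the error probability in that problem to the
second order. The second term turns out to increase strictly with the
set of competing hypotheses. Sections 8 and 9 show that the expected
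observation time and the error probability are both largest at the
slippage configurations. Section 10 contains the solution.

\section{Formulation of the problem}

In this section we introduce the minimax problems and the rule that
will solve them.

\medskip

1.\ Under $\PP_\theta$ the observed process is $X_t=\theta t+B_t$,
where $\theta\in\R^N$ and $B$ is a standard Brownian motion in $\R^N$
started at zero. Stopping is allowed at the times in $\TT$, where
either $\TT=\{0,h,2h,\dots\}$ with $h>0$, or $\TT=[0,\infty)$. In the
latter case we set $h=1$. We work on the canonical space with the
right-continuous natural filtration $(\cF_t)$, which is not completed.
Thus
\begin{equation}\label{gir}
\PP_\vartheta(F,\,\tau<\infty)=\EE_\theta\big[e^{(\vartheta-\theta)
\cdot X_\tau-(|\vartheta|^2-|\theta|^2)\tau/2};\,F,\,\tau<\infty\big]
\end{equation}
for every stopping time $\tau$ and $F\in\cF_\tau$. We write
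$e_1,\dots,e_N$ for the unit vectors and $\one$ for a vector of ones.
Permutations act on $\R^N$ by permuting the coordinates.

\medskip

2.\ A \emph{ranking goal} is a vector $\lambda\in\R^N$ whose set of
coordinate values is $\{0,1,\dots,n\}$ for some $n\ge1$. Let $\Lambda$
be the set of its rearrangements. Each $\nu\in\Lambda$ is a possible
answer, which places coordinate $i$ in group $\nu_i$. Selecting the
best coordinate corresponds to $\lambda=e_1$, selecting the best $m$
to $\lambda=e_1+\dots+e_m$, and complete ranking to
$\lambda=(N-1,\dots,1,0)$. Given a gap $\mu>0$, put
\begin{equation}\label{zone}
\Theta_\nu=\{\,\theta\in\R^N\mid\theta_i-\theta_j\ge\mu\ \text{
whenever }\ \nu_i>\nu_j\,\}.
\end{equation}
These sets are disjoint and their union $\Theta$ is the preference
zone. We write $\nu(\theta)=\nu$ for $\theta\in\Theta_\nu$. Replacing
$X_t$ by $\mu X_{t/\mu^2}$ we may and do assume that $\mu=1$. Then
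$\nu\in\Theta_\nu$, and the points of $\Lambda$ are the slippage
configurations, up to the addition of a multiple of $\one$.

\medskip

3.\ A \emph{rule} $(\tau,d)$ consists of a stopping time $\tau$ with
values in $\TT\cup\{\infty\}$ and an $\cF_\tau$-measurable decision
$d\in\Lambda$. Both may use independent randomisation. Events
involving $d$ are understood to include $\{\tau<\infty\}$. The
Lagrangian problem with $c>0$ is
\begin{equation}\label{lag}
\inf_{(\tau,d)}\ \sup_{\theta\in\Theta}\ \big[\,\EE_\theta\tau+c\,
\PP_\theta(d\ne\nu(\theta))\,\big].
\end{equation}
The constrained problem with $\alpha\in(0,1)$ is
\begin{equation}\label{con}
\inf\Big\{\,\sup_{\theta\in\Theta}\EE_\theta\tau\ \Big|\ \sup_{\theta
\in\Theta}\PP_\theta(d\ne\nu(\theta))\le\alpha\,\Big\}.
\end{equation}

4.\ For a probability vector $\pi$ on $\Lambda$ define
\begin{equation}\label{bayes}
V(\pi)=\inf_{(\tau,d)}\sum_{\nu\in\Lambda}\pi_\nu\big[\,\EE_\nu\tau+c
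\,\PP_\nu(d\ne\nu)\,\big],\qquad M(\pi)=c\min_\nu(1-\pi_\nu).
\end{equation}
The function $V$ is concave, continuous, and invariant under
permutations of the $N$ coordinates. Under the uniform prior the
posterior distribution at time $t$ is $\pi(X_t)$, where
\begin{equation}\label{post}
\pi_\nu(x)=e^{\nu\cdot x}\Big/\sum_{\nu'\in\Lambda}e^{\nu'\cdot x}.
\end{equation}
Let $D_\nu=\{x\mid V(\pi(x))=c(1-\pi_\nu(x))\}$, let $D$ be the union
of these closed sets, and let $C=\R^N\setminus D$. By the general
theory of optimal stopping (\cite[Chapters 2--3]{Sh}, \cite{PS}), a
Bayes rule for the uniform prior is
\begin{equation}\label{rule}
\tau_c=\inf\{\,t\in\TT\mid X_t\in D\,\},\qquad d_c\in\arg\max_\nu
\pi_\nu(X_{\tau_c}),
\end{equation}
with ties broken uniformly at random. This rule commutes with
permutations and depends only on the differences of the coordinates.
Set
\begin{equation}
T(c)=\EE_\lambda\tau_c,\qquad\alpha(c)=\PP_\lambda(d_c\ne\lambda),
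\qquad R(c)=T(c)+c\,\alpha(c).
\end{equation}
By symmetry $R(c)=V(\pi(0))$, so that every rule satisfies
\begin{equation}\label{lower}
\max_{\nu\in\Lambda}\big[\,\EE_\nu\tau+c\,\PP_\nu(d\ne\nu)\,\big]\ge
R(c).
\end{equation}
What has to be understood is the behaviour of the rule \eqref{rule} at
the points of $\Theta\setminus\Lambda$.

\section{Comparison of posterior probabilities}

In this section and the next we take $\lambda=e_1$ and write $\pi_i$
for $\pi_{e_i}$. We derive the inequality on which the solution to
\eqref{lag} rests.

\medskip

1.\ Fix $\theta\in\Theta$, let $O$ be the set of its rearrangements,
and let $\bar\PP_\theta$ be the average of $\PP_\vartheta$ over
$\vartheta\in O$. All points of $O$ have the same norm. Hence the
posterior probability of $\vartheta$ under $\bar\PP_\theta$ is
$\omega_\vartheta(X_t)$, where $\omega_\vartheta(x)$ is proportional
to $e^{\vartheta\cdot x}$. Put
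$\eta(\vartheta)=\vartheta-\nu(\vartheta)$ and
\begin{equation}
p(x)=\sum_{\vartheta\in O}\omega_\vartheta(x)\,\nu(\vartheta),\qquad
q(x)=\sum_{\vartheta\in O}\omega_\vartheta(x)\,\eta(\vartheta).
\end{equation}
Thus $p_i(X_t)$ is the true posterior probability that coordinate $i$
is the best. By the innovation theorem, $X$ under $\bar\PP_\theta$ is
a diffusion with generator
\begin{equation}\label{gen}
\LL_\theta=\tfrac12\Delta+(p+q)\cdot\nabla,\qquad\text{and in
particular}\qquad\LL_\lambda=\tfrac12\Delta+\pi\cdot\nabla.
\end{equation}
The first inequality in the next lemma is the one behind the error
guarantee in \cite{BKS}.

\stat{Lemma 1.}{If $x_i\ge x_j$ then $p_i(x)/\pi_i(x)\ge
p_j(x)/\pi_j(x)$ and $q_i(x)\ge q_j(x)$.}

\pf Let $s$ be the transposition of $i$ and $j$. Then
\begin{equation}\label{swap}
\omega_{s\vartheta}=\omega_\vartheta\,e^{-(\vartheta_i-\vartheta_j)
(x_i-x_j)}.
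\end{equation}
The map $s$ takes $O\cap\Theta_{e_i}$ onto $O\cap\Theta_{e_j}$, and
$\vartheta_i-\vartheta_j\ge1$ on the former set. Summing over it gives
$p_j\le p_i\,e^{-(x_i-x_j)}$, which is the first claim. Next, since
$\eta(s\vartheta)=s\eta(\vartheta)$, we have
\[
q_i-q_j=\tfrac12\sum_{\vartheta\in O}(\omega_\vartheta-\omega_{s
\vartheta})\big(\eta_i(\vartheta)-\eta_j(\vartheta)\big).
\]
Subtracting $1$ from the largest coordinate of $\vartheta\in\Theta$
leaves it a largest coordinate. Hence
$\eta_i(\vartheta)-\eta_j(\vartheta)$ and $\vartheta_i-\vartheta_j$
never have opposite signs, and every term of the sum is non-negative
by \eqref{swap}. \epf

2.\ The vector $p-\pi$ need not be ordered like $x$, and the functions
below need not be monotone in any coordinate. The difference of the
two generators has a sign all the same.

\stat{Lemma 2.}{Let $F$ be a symmetric concave function on the
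probability simplex. If $f=F\circ\pi$ is differentiable at $x$, then
\begin{equation}\label{key}
\big(p(x)+q(x)-\pi(x)\big)\cdot\nabla f(x)\le0.
\end{equation}}

\pf Assume that $x_1\ge\dots\ge x_N$. The function $F$ is
differentiable at $\pi=\pi(x)$. Let $\gamma$ be its gradient, which is
defined up to a multiple of $\one$. For the transposition $s$ of $i$
and $j$ we have
$0=F(s\pi)-F(\pi)\le-(\gamma_i-\gamma_j)(\pi_i-\pi_j)$, while
$\gamma_i=\gamma_j$ by symmetry if $\pi_i=\pi_j$. Hence
$\gamma_1\le\dots\le\gamma_N$. Differentiating \eqref{post} we get for
$v\in\R^N$ that
\begin{equation}\label{cov}
v\cdot\nabla f(x)=\Cov_\pi(v,\gamma):=\tfrac12\sum_{i,j}\pi_i\pi_j
(v_i-v_j)(\gamma_i-\gamma_j).
\end{equation}
By Lemma 1 this is non-positive for $v=q$.

Now let $v=p-\pi$. Up to a multiple of $\one$, the vector $-\gamma$ is
a non-negative combination of the vectors $e_1+\dots+e_k$ with $k<N$.
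It is therefore enough to show for each such $k$ that
\begin{equation}\label{avg}
\frac{\sum_{i\le k}\pi_iv_i}{\sum_{i\le k}\pi_i}\ \ge\ \frac{\sum_{j>k}
\pi_jv_j}{\sum_{j>k}\pi_j}.
\end{equation}
Write $v_i=\pi_i(p_i/\pi_i-1)$ and note that both factors are
non-increasing in $i$ by Lemma 1. Let $m$ be the last index with
$v_m\ge0$, which exists since $\sum_iv_i=0$. Then
$v_1\ge\dots\ge v_m\ge0$ and $v_j<0$ for $j>m$. If $k\le m$, then
$v_i\ge v_j$ whenever $i\le k<j$, and \eqref{avg} follows. If $k>m$,
then the right-hand side of \eqref{avg} is negative, while
\[
\sum_{i\le k}\pi_iv_i\ \ge\ \pi_m\sum_{i\le k}v_i\ =\ -\pi_m\sum_{j>k}
v_j\ \ge\ 0.
\]
Thus \eqref{avg} holds in both cases. \epf

3.\ Let $Q_tF(\pi)$ denote the expectation of $F$ at the posterior
distribution at time $t$, when the prior on $\Lambda$ is $\pi$. For
discrete time we need Lemma 2 in an integrated form.

\stat{Proposition 3.}{If $F$ is symmetric, concave and continuous on
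the probability simplex, then $\bar\EE_\theta[F(\pi(X_{t+h}))\mid\cF_t]
\le Q_hF(\pi(X_t))$ for all $t\ge0$.}

\pf Extend $F$ to $[0,\infty)^N$ as a homogeneous function of degree
one. The extension is concave, and \eqref{gir} gives
\[
Q_sF(\pi)=\EE_0F\big(\pi_1e^{X^1_s-s/2},\dots,\pi_Ne^{X^N_s-s/2}\big).
\]
Hence $Q_sF$ is symmetric and concave. The function
\[
u(s,x)=Q_sF(\pi(x))=\sum_i\pi_i(x)\,\EE_{e_i}F(\pi(x+X_s))
\]
is bounded and continuous. For $s>0$ it is smooth and solves
$\partial_su=\LL_\lambda u$. By \eqref{gen} and Lemma 2 we have
$\LL_\theta u\le\partial_su$. It\^o's formula then shows that
$u(h-s,X_{t+s})$ is a bounded supermartingale under $\bar\PP_\theta$
for $0\le s\le h$, and the claim follows. \epf

\section{Solution to the Lagrangian problem}

In this section we solve \eqref{lag} for the selection of the best
coordinate.

\stat{Theorem 4.}{Let $\lambda=e_1$. For every $N\ge2$, every $c>0$,
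and either choice of $\TT$, we have
\begin{equation}\label{thm4}
\EE_\theta\tau_c+c\,\PP_\theta(d_c\ne\nu(\theta))\le R(c)
\end{equation}
for all $\theta\in\Theta$, with equality on $\Lambda$. Consequently
$(\tau_c,d_c)$ is optimal in \eqref{lag} and the value of \eqref{lag}
is $R(c)$.}

\pf Fix $\theta\in\Theta$ and set $v=V\circ\pi$. Suppose first that
$\TT=[0,\infty)$. Then $v$ is smooth on the open set $C$ and solves
$\LL_\lambda v=-1$ there (see \cite[Section 7]{PS}), so that
$\LL_\theta v\le-1$ on $C$ by Lemma 2. In discrete time we have
$v=h+(Q_hV)\circ\pi$ on $C$, so that Proposition 3 gives
$h+\bar\EE_\theta[v(X_{t+h})\mid\cF_t]\le v(X_t)$ on $\{X_t\in C\}$.
In both cases $t\wedge\tau_c+v(X_{t\wedge\tau_c})$ is a non-negative
supermartingale under $\bar\PP_\theta$ for $t\in\TT$. Hence $\tau_c$
is finite, and by Fatou's lemma
\begin{equation}
\bar\EE_\theta\big[\tau_c+M(\pi(X_{\tau_c}))\big]\le v(0)=R(c).
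\end{equation}
If $x_i$ is a largest coordinate of $x$, then $p_i(x)/\pi_i(x)$ is the
largest of the $N$ ratios by Lemma 1, so it is at least $1$. It
follows that
$c\,\bar\PP_\theta(d_c\text{ is wrong}\mid\cF_{\tau_c})\le
M(\pi(X_{\tau_c}))$. The average over $O$ of the left-hand side of
\eqref{thm4} is thus at most $R(c)$. That left-hand side is constant
on $O$ by symmetry, which proves \eqref{thm4}. Optimality follows from
\eqref{lower}. \epf

The same proof covers any symmetric decision about the identity of the
best coordinate, such as the selection of a subset. Let the actions
form a finite permutation-invariant set of vectors
$u\in[0,\infty)^N$, where $u_i$ is the loss if coordinate $i$ is the
best, and let $M(\pi)=\min_uu\cdot\pi$. The value function is again
symmetric and concave. A minimising $u$ has $u_i\le u_j$ whenever
$\pi_i>\pi_j$. Hence $u\cdot p-u\cdot\pi=\Cov_\pi(u,p/\pi)\le0$ by
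Lemma 1, which is all that the last step requires.

\section{A one-sided stopping problem}

From now on the ranking goal $\lambda$ is arbitrary. In this section
we locate $D_\lambda$ for large $c$ by means of a problem in which
$\lambda$ is the only available decision. The use of one-sided
problems to approximate Bayes tests is due to Lorden \cite{Lo}.

We write $\PP=\PP_\lambda$, $\EE=\EE_\lambda$, $\ell=\log c$ and
$\eps=1/\ell$. The letter $K$ denotes positive constants that depend
only on $\lambda$ and $\TT$ and may change from line to line. The
symbols $O$ and $o$, and the phrase ``for large $c$'', are uniform in
all other variables.

\medskip

1.\ Let $\Lambda'=\Lambda\setminus\{\lambda\}$. For $\nu\in\Lambda'$
the number $k_\nu=\lambda\cdot(\lambda-\nu)=|\lambda-\nu|^2/2$ is a
positive integer. It equals $1$ exactly when $\lambda-\nu$ belongs to
\begin{equation}
A=\{\,e_i-e_j\mid\lambda_i=\lambda_j+1\,\}.
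\end{equation}
The set $A$ spans $\one^\perp$, any two of its elements are linearly
independent, and $a\cdot\lambda=1$ for $a\in A$. When used as an
index, $a\in A$ also stands for $\lambda-a\in\Lambda'$. Throughout,
$J$ denotes a subset of $A$, which is non-empty unless stated
otherwise, and we put $m_J(x)=\min_{a\in J}a\cdot x$.

\stat{Lemma 5.}{For each $\nu\in\Lambda'$ there is a permutation
$w_\nu$ with $w_\nu\lambda=\nu$ such that
\begin{equation}\label{rearr}
\theta\cdot(y-w_\nu y)\ \ge\ \lambda\cdot(y-w_\nu y)\ \ge\ k_\nu
\end{equation}
for all $\theta,y\in\Theta_\lambda$. For $a\in A$ we have
$\theta\cdot(y-w_ay)=(a\cdot\theta)(a\cdot y)$ for all
$\theta,y\in\R^N$.}

\pf Among the permutations taking $\lambda$ to $\nu$ let $w=w_\nu$
have the most cycles. Then $\lambda$ takes distinct values on each
cycle. Otherwise, composing $w$ with the transposition of two indices
of that cycle at which $\lambda$ agrees would split the cycle. Call
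$u\in\R^N$ \emph{ordered} if $u_i\ge u_j$ whenever
$\lambda_i>\lambda_j$. The rearrangement inequality on each cycle
gives $u\cdot(v-wv)\ge0$ for ordered $u$ and $v$. The vectors
$\lambda$, $y$, $\theta-\lambda$ and $y-\lambda$ are ordered, so
\eqref{rearr} follows by bilinearity. If $\nu=\lambda-(e_i-e_j)$, then
$w$ is the transposition of $i$ and $j$, which gives the last claim.
\epf

If $m_A(x)\ge b>0$ then $x/b\in\Theta_\lambda$. Taking $\theta=x/b$
and $y=\lambda$ in \eqref{rearr} we obtain
\begin{equation}\label{far}
m_A(x)\ge b>0\quad\Longrightarrow\quad(\lambda-\nu)\cdot x\ge k_\nu b
\quad\text{for all }\nu\in\Lambda'.
\end{equation}

2.\ Put $Y^\nu_t=(\lambda-\nu)\cdot X_t$ and $L^\nu_t=e^{-Y^\nu_t}$.
Under $\PP$ the process $Y^\nu$ is a Brownian motion with drift
$k_\nu$ and variance $2k_\nu$, and $L^\nu$ is the density process of
$\PP_\nu$. Let $\sigma_b=\inf\{t\in\TT\mid m_A(X_t)\ge b\}$. For
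$t\in\TT$ with $t>b$ we have
\begin{equation}\label{tail}
\PP(\sigma_b>t)\le\sum_{a\in A}\PP(Y^a_t<b)\le Ke^{-(t-b)^2/4t}.
\end{equation}
Hence $\EE\sigma_b\le Kb$ for $b\ge1$. Choosing the most likely $\nu$
at a fixed time $t$ has error probability at most $Ke^{-t/4}$. Taking
$t$ close to $4\ell$ gives
\begin{equation}\label{Rc}
R(c)=O(\ell),\qquad\alpha(c)=O(\ell/c).
\end{equation}

3.\ For $z\in[0,\infty)^{\Lambda'}$ put $\|z\|=\sum_\nu z_\nu$ and
$Z_t=(z_\nu L^\nu_t)_{\nu\in\Lambda'}$. Under $\PP$ the process $Z$ is
a martingale and a Markov process, whose semigroup we denote by
$(P_t)$. Define
\begin{equation}\label{U}
U(z)=\inf_\tau\EE\big[\tau+\|Z_\tau\|\big],\qquad g(z)=\sup_\tau
\frac{\sum_\nu z_\nu\,\PP_\nu(\tau=\infty)}{\EE\tau}.
\end{equation}
Here $\tau$ takes values in $\TT\cup\{\infty\}$ and $\EE\tau<\infty$,
with $\EE\tau>0$ in the supremum. Neither function depends on $c$.
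Since $\PP_\nu(\tau=\infty)=1-\EE L^\nu_\tau$, we have $U(z)=\|z\|$ if
and only if $g(z)\le1$.

The function $g$ is homogeneous of degree one, subadditive, and
non-decreasing in each coordinate. Moreover
\begin{equation}\label{gbd}
\|z\|/K\le g(z)\le K\|z\|.
\end{equation}
The lower bound follows from \eqref{far} with $\tau=\sigma_1$. The
upper bound follows from $1-\EE L^\nu_\tau\le\EE
Y^\nu_\tau=k_\nu\EE\tau$.

The function $U$ is concave, and $0\le U(z+z')-U(z)\le\|z'\|$ for
$z'\ge0$. Taking $\tau=\sigma_b$ with $b=1+\log(1+\|z\|)$ gives
\begin{equation}\label{Ubd}
U(z)\le K\big(1+\log(1+\|z\|)\big).
\end{equation}
Hence neither $U$ nor its stopping set changes if the loss $\|z\|$ is
truncated at twice this bound. The truncated loss has an integrable
supremum along $Z$, because $\|Z\|$ is a non-negative martingale. The
general theory therefore applies. It shows that $U\le h+P_hU$, and
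that the first time in $\TT$ at which $g(Z_t)\le1$ is optimal in
\eqref{U}.

\medskip

4.\ For $y\in\R^J$ let $e^y\in[0,\infty)^{\Lambda'}$ have coordinates
$e^{y_a}$ for $a\in J$ and $0$ otherwise. Define
\begin{equation}\label{G}
G_J(x)=-\log g\big(e^{(-a\cdot x)_{a\in J}}\big),\qquad\tau_{J,b}=
\inf\{\,t\in\TT\mid G_J(X_t)\ge b\,\}.
\end{equation}
Then $G_J\ge G_A$, and $\tau_{J,b}$ is optimal in \eqref{U} for
$z=e^{b\one}$ with $\one\in\R^J$. By \eqref{gbd} we can fix a constant
$K_0$ such that $|G_J-m_J|\le K_0-1$ for all $J$.

\stat{Proposition 6.}{For large $c$ we have
\begin{equation}\label{sand}
\{m_A\ge\ell+K_0\}\subseteq\{G_A\ge\ell+\eps\}\subseteq D_\lambda
\subseteq\{G_A\ge\ell-\eps\}\subseteq\{m_A\ge\ell-K_0\}.
\end{equation}}

\pf Only the two middle inclusions need a proof. Given $x$, put
$z_\nu=c\,e^{(\nu-\lambda)\cdot x}$. Dividing \eqref{bayes} by
$\pi_\lambda(x)$ we see that $x\in D_\lambda$ if and only if every
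non-randomised rule satisfies
\begin{equation}\label{star}
\EE\tau+c\,\PP(d\ne\lambda)+\frac1c\sum_{\nu\in\Lambda'}z_\nu\,\EE_\nu
\tau\ \ge\ \sum_{\nu\in\Lambda'}z_\nu\,\PP_\nu(d=\nu).
\end{equation}

(i) Suppose that $G_A(x)\ge\ell+\eps$. Then $m_A(x)\ge\ell-K_0$, so by
\eqref{far} we have $z_\nu\le K/c$ whenever $k_\nu\ge2$. Hence
$g(z)\le e^{-\eps}+K/c\le1-1/c$ for large $c$. Take any rule with
$\EE\tau<\infty$. Let $\tau'=\tau$, except that on $\{d\ne\lambda\}$
we add to $\tau$ the time $\sigma_\ell$ of the process
$X_{\tau+\cdot}-X_\tau$. For large $c$ we have $\EE\sigma_\ell\le c$,
and $\PP_\nu(\sigma_\ell<\infty)=\EE L^\nu_{\sigma_\ell}\le1/c$ by
\eqref{far}. The strong Markov property and the definition of $g$ give
\[
\EE\tau+c\,\PP(d\ne\lambda)\ \ge\ \EE\tau'\ \ge\ \frac{\sum_\nu z_\nu
\PP_\nu(\tau'=\infty)}{1-1/c}\ \ge\ \sum_\nu z_\nu\PP_\nu(d=\nu).
\]
Thus \eqref{star} holds and $x\in D_\lambda$.

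(ii) Suppose that $x\in D_\lambda$, so that \eqref{star} holds for all
rules, randomised or not. Let $\tau$ be as in \eqref{U}, and let
$\rho=\inf\{t\in\TT\mid\|Z_t\|\ge\sqrt c\,\}$. Under each $\PP_\nu$
with $\nu\in\Lambda'$ the time $\rho$ is finite, since
$L^\nu_t\to\infty$. Hence
\begin{equation}\label{S}
S:=\sum_\nu z_\nu\PP_\nu(\rho<\tau)\ge\sum_\nu z_\nu\PP_\nu(\tau=
\infty),\qquad S=\EE\big[\|Z_\rho\|;\rho<\tau\big]\ge\sqrt c\;\PP(\rho
<\tau).
\end{equation}
For $t\in\TT$ we also have
\[
\sum_\nu z_\nu\PP_\nu(\tau\wedge\rho>t)=\EE\big[\|Z_t\|;\tau\wedge
\rho>t\big]\le\sqrt c\;\PP(\tau>t),
\]
so that $\sum_\nu z_\nu\EE_\nu(\tau\wedge\rho)\le\sqrt c\;\EE\tau$.
Consider the rule that decides $\lambda$ at time $\tau$ if
$\tau\le\rho$, and otherwise applies $(\tau_c,d_c)$ to
$X_{\rho+\cdot}-X_\rho$. For this rule \eqref{star} yields
\[
\EE\tau+R(c)\,\PP(\rho<\tau)+\frac{\EE\tau}{\sqrt c}+\frac{T(c)}c\,S\
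\ge\ (1-\alpha(c))\,S.
\]
By \eqref{S} it follows that
$(1+c^{-1/2})\,\EE\tau\ge(1-R(c)/c-R(c)/\sqrt c\,)\,S$. Using
\eqref{S} again and \eqref{Rc} we get $g(z)\le1+O(\ell/\sqrt c\,)\le
e^\eps$ for large $c$. Since $g(z)\ge c\,e^{-G_A(x)}$, we conclude
that $G_A(x)\ge\ell-\eps$. \epf

\section{Error probabilities in the one-sided problem}

In this section we expand the quantity
\begin{equation}
H_J(b)=e^b\sum_{a\in J}\EE L^a_{\tau_{J,b}}=e^b\sum_{a\in J}
\PP_{\lambda-a}(\tau_{J,b}<\infty).
\end{equation}
We know neither the shape of the stopping set nor the law of the
overshoot. Optimality of $\tau_{J,b}$ will make both unnecessary.

Let $\xi$ be a standard normal vector in $\R^N$ and put
\begin{equation}
\kappa_J=-\EE\,m_J(\xi)=\EE\max_{a\in J}a\cdot\xi.
\end{equation}
Each $a\in A$ is the unique minimiser in $m_A(x)$ for all $x$ near
$-a$. Hence
\begin{equation}\label{strict}
\kappa_J<\kappa_A\quad\text{if}\quad J\ne A.
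\end{equation}

\stat{Proposition 7.}{As $b\to\infty$ we have
\begin{equation}\label{H}
H_J(b)=1+\frac{\kappa_J}{2\sqrt b}+O(b^{-4/5}).
\end{equation}}

\pf 1.\ For $y\in\R^J$ let $r(y)=(U-P_hU)(e^y)$. We claim that
\begin{equation}\label{r}
0\le r(y)\le h\wedge\|e^y\|,\qquad h-r(y)\le Ke^{-\max_ay_a}.
\end{equation}
The process $U(Z)$ is a supermartingale, since $U$ is concave and $Z$
is a martingale. Together with $U\le h+P_hU$ and $0\le U(z)\le\|z\|$,
this gives the first claim. Let $\tau$ be the optimal first entry time
for $z=e^y$. Then
\[
U(z)=\EE\big[\tau\wedge h+U(Z_{\tau\wedge h})\big]\ge h\,\PP(\tau\ge
h)+P_hU(z).
\]
By \eqref{gbd} and Markov's inequality we have
$\PP(\tau<h)\le\PP(\min_{t\le h}e^{y_a}L^a_t\le K)\le Ke^{-y_a}$ for
each $a\in J$. This gives the second claim.

Let $\varrho:\R\to\R$ be the function $r$ for a one-point set $J$. It
does not depend on the point, since all $L^a$ have the same law. By
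\eqref{r},
\begin{equation}\label{rho}
\varrho(y)=h\,I(y>0)+\tilde\varrho(y)\quad\text{with}\quad|\tilde
\varrho(y)|\le Ke^{-|y|}.
\end{equation}
Put $\chi(y)=r(y)-\varrho(\max_ay_a)$, which vanishes if $J$ has one
point. Otherwise let $y'\ge y''$ be the two largest coordinates of
$y$. The Lipschitz property of $U$ gives $|\chi(y)|\le Ke^{y''}$,
while \eqref{r} gives $|\chi(y)|\le Ke^{-y'}$. Since
$y'\vee(-y'')=|y'|\vee|y''|$, we get
\begin{equation}\label{chi}
|\chi(y)|\le K\sum_{a\ne a'}e^{-(|y_a|\vee|y_{a'}|)}.
\end{equation}

2.\ By \eqref{Ubd} we have $U(z)\le K\|z\|^{1/2}$, so $P_tU(z)\to0$ as
$t\to\infty$. Let $u(b)=U(e^{b\one})$ and $Y_t=(Y^a_t)_{a\in J}$.
Summing the telescoping series and using \eqref{r} for its first term,
we obtain
\begin{gather}
u(b)=r(b\one)+\sum_t\EE\,r(b\one-Y_t)=h+u_1(b)+u_2(b)+O(e^{-b}),
\label{u}\\
u_1(b)=\sum_t\EE\,\varrho\big(b-t+\sqrt t\,\zeta\big),\qquad u_2(b)=
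\sum_t\EE\,\chi(b\one-Y_t).\notag
\end{gather}
Here $\zeta=-m_J(\xi)$, and all sums over $t$ in this proof run
through $\{h,2h,\dots\}$. The bounds below also justify termwise
differentiation of both series.

\medskip

3.\ We show that $u_2'(b)=O(b^{-4/5})$. Since $Y^a_t=t+a\cdot B_t$ and
$a\cdot\lambda=1$, increasing $b$ by $s$ is the same as replacing
$B_t$ by $B_t-s\lambda$. Differentiating the normal density gives
\begin{equation}\label{der}
\frac d{db}\,\EE\,\chi(b\one-Y_t)=-\frac1t\,\EE\big[\chi(b\one-Y_t)\,
\lambda\cdot B_t\big].
\end{equation}
Suppose that $|t-b|\le b^{3/5}$. For $a\ne a'$ the pair
$(Y^a_t,Y^{a'}_t)$ has a density bounded by $K/t$, so
$\EE|\chi(b\one-Y_t)|\le K/t$ by \eqref{chi}. The event
$\{|B_t|\le b^{3/5}\}$ thus contributes $O(b^{-7/5})$ to \eqref{der},
and its complement contributes $O(e^{-b^{1/5}/K})$. There are
$O(b^{3/5})$ such terms, so their sum is $O(b^{-4/5})$.

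For any $t$ and $a$, either $|b-Y^a_t|\ge|t-b|/2$ or
$|a\cdot B_t|\ge|t-b|/2$. By \eqref{chi} and the Cauchy--Schwarz
inequality, the modulus of \eqref{der} is therefore at most
$K(e^{-|t-b|/2}+e^{-(t-b)^2/32t})$. The sum of these bounds over
$|t-b|>b^{3/5}$ decays faster than any power of $b$.

\medskip

4.\ We turn to $u_1$. Decomposing $\xi$ along $\lambda$ and
$\lambda^\perp$ shows that $\zeta$ is the sum of the normal variable
$-\lambda\cdot\xi/|\lambda|^2$ and an independent variable with
sub-Gaussian tails. Hence $\zeta$ has a smooth density $\phi$ with
$|\phi^{(j)}(s)|\le Ke^{-s^2/K}$ for $j\le2$. Put
\[
\psi(t,b)=\frac1{\sqrt t}\,\phi\Big(\frac{t-b}{\sqrt t}\Big),\qquad
\Psi(b)=h\sum_t\psi(t,b)\qquad(b\in\R).
\]
Then $u_1(b)=h^{-1}\int\varrho(y)\Psi(b-y)\,dy$, so by \eqref{rho}
\begin{equation}\label{u1}
u_1'(b)=\Psi(b)+\frac1h\int\tilde\varrho(y)\,\Psi'(b-y)\,dy.
\end{equation}
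For $t\ge h/2$ every partial derivative of $\psi$ of order $j\le2$ is
bounded by $Kt^{-(j+1)/2}e^{-(t-b)^2/Kt}$. In particular $\Psi'$ is
bounded on $\R$, and the second derivatives of $\psi$ have absolute
integrals $O(1/b)$ over $t\ge h/2$. By the midpoint rule, $\Psi(b)$
and $\Psi'(b)$ therefore differ by $O(1/b)$ from
$\int_0^\infty\psi(t,b)\,dt$ and its derivative respectively. (The
range $t<h/2$ contributes an exponentially small amount.) The
substitution $s=(t-b)/\sqrt t$ gives
\[
\int_0^\infty\psi(t,b)\,dt=1+\EE\frac{\zeta}{\sqrt{\zeta^2+4b}}=1+
\frac{\kappa_J}{2\sqrt b}+O(b^{-3/2}),
\]
and the derivative of the middle expression is $O(b^{-3/2})$. From
\eqref{u1} and \eqref{rho} we conclude that
$u_1'(b)=1+\kappa_J/(2\sqrt b)+O(1/b)$.

\medskip

5.\ The time $\tau_{J,b}$ is optimal for $u(b)$ and admissible for
$u(b+s)$. Hence
\[
u(b+s)-u(b)\le(e^s-1)\,H_J(b)\quad\text{for all }s\in\R.
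\]
Take $s=1/b$ and $s=-1/b$, and evaluate the left-hand side by
\eqref{u} and steps 3 and 4. This gives the lower and the upper bound
in \eqref{H}. \epf

\section{Expected observation time}

In this section we show that $\EE_\theta\tau_c$ is largest at the
slippage configurations when $c$ is large.

\medskip

1.\ We need some estimates for three kinds of pairs $(\tau,J)$, namely
\begin{equation}\label{kinds}
(\tau_c,A),\qquad(\tau_{J,\ell-\eps},J),\qquad(\sigma,A)\quad\text{
where }\sigma=\sigma_{\ell+K_0}.
\end{equation}
Let $\Omega'=\{d_c=\lambda\}$ in the first case, and let $\Omega'$ be
the whole space in the other two. Limits such as \eqref{clt} are
familiar from the study of multihypothesis tests (cf.\ \cite{DTV}).

\stat{Lemma 8.}{For each pair in \eqref{kinds} and large $c$ we have
\begin{gather}
\PP(|\tau-\ell|>s)\le K\exp\Big(-\frac{s^2}{K(\ell+s)}\Big)\quad
\text{for all }s>0,\label{conc}\\
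c\,\EE[L^a_\tau;\Omega']\ge\ell^{-1/8}\quad\text{for all }a\in J.
\label{mass}
\end{gather}
Moreover, as $c\to\infty$ we have the convergence in law under $\PP$
\begin{equation}\label{clt}
\Big(\frac{\tau-\ell}{\sqrt\ell},\frac{B_\tau}{\sqrt\ell}\Big)\
\longrightarrow\ \big(-m_J(\xi),\xi\big).
\end{equation}}

\pf By \eqref{sand} and the choice of $K_0$ we have $\tau\le\sigma$,
so the upper tail in \eqref{conc} follows from \eqref{tail}. At time
$\tau$ some difference $X^i-X^j$ whose drift is at most $1$ is at
least $\ell-K_0$. On $\Omega'$ this holds because
$m_J(X_\tau)\ge\ell-K_0$. If $\tau=\tau_c$ and $d_c=\nu\ne\lambda$, it
holds by \eqref{sand} for $D_\nu$ and a pair $i,j$ with $\nu_i>\nu_j$
and $\lambda_i\le\lambda_j$. The Brownian maximal inequality now gives
$\PP(\tau\le t)\le N^2e^{-(\ell-K_0-t)^2/4t}$ for $0<t<\ell-K_0$,
which completes \eqref{conc}.

With probability tending to one, the event $\Omega'$ occurs, we have
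$h\le\tau\le2\ell$, and all increments of $X$ over subintervals of
$[0,2\ell]$ of length $h$ are at most $K\sqrt{\log\ell}$ in norm.
Since stopping has not occurred at time $\tau-h\in\TT$, we then have
$m_J(X_{\tau-h})<\ell+K_0$. Thus, with probability tending to one,
\begin{equation}\label{over}
\ell-K_0\ \le\ m_J(X_\tau)=\tau+m_J(B_\tau)\ \le\ \ell+K\sqrt{\log
\ell}.
\end{equation}
As $\tau/\ell\to1$ in probability, we also have
$(B_\tau-B_\ell)/\sqrt\ell\to0$ in probability, and \eqref{clt}
follows. By \eqref{clt}, a given $a\in J$ attains the minimum in
\eqref{over} with probability bounded away from zero. When it does, we
have $cL^a_\tau\ge e^{-K\sqrt{\log\ell}}$. This proves \eqref{mass}.
\epf

2.\ The expected observation time changes on the scale
$|\theta-\lambda|\asymp\ell^{-1/2}$. On this scale we can control its
derivatives as well as its values.

\stat{Proposition 9.}{For large $c$ we have $\EE_\theta\tau_c\le T(c)$
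for all $\theta\in\Theta$.}

\pf For $\tau=\tau_c$ or $\tau=\sigma$, and $s\in\R^N$, put
\[
f_\tau(s)=\EE\Big[\frac{\tau-\ell}{\sqrt\ell}\exp\Big(\frac{s\cdot
B_\tau}{\sqrt\ell}-\frac{|s|^2\tau}{2\ell}\Big)\Big].
\]
If $\theta=\lambda+s/\sqrt\ell$ lies in $\Theta_\lambda$, then $\tau$
is finite under $\PP_\theta$, and \eqref{gir} gives
$\EE_\theta\tau=\ell+\sqrt\ell\,f_\tau(s)$.

By \eqref{conc}, every moment of $(\tau-\ell)/\sqrt\ell$ and every
exponential moment of $\tau/\ell$ stays bounded as $c\to\infty$. The
same is true of the exponential moments of $B_\tau/\sqrt\ell$, because
$\EE e^{s\cdot B_\tau/\sqrt\ell}\le(\EE e^{2|s|^2\tau/\ell})^{1/2}$.
Hence the second derivatives of $f_\tau$ stay bounded on compact sets,
and by \eqref{clt} both $f_\tau$ and its gradient converge locally
uniformly to
\[
f(s)=-\EE\,m_A(\xi+s)\quad\text{and}\quad\nabla f(s)=-\sum_{a\in A}
\beta_a(s)\,a.
\]
Here $\beta_a(s)>0$ is the probability that $a$ attains the minimum.
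Let $\Sigma$ be the compact set of unit vectors $v\perp\one$ such that
$a\cdot v\ge0$ for all $a\in A$. For each $v\in\Sigma$ one of these
inequalities is strict, since $A$ spans $\one^\perp$. By compactness
there is $\gamma>0$ such that
\begin{equation}\label{neg}
v\cdot\nabla f(tv)\le-\gamma\quad\text{for all }v\in\Sigma\text{ and }
t\in[0,1].
\end{equation}

By the invariance properties of the rule we may assume that
$\theta=\lambda+tv/\sqrt\ell$ with $v\in\Sigma$ and $t\ge0$. If
$t\le1$, then \eqref{neg} and the convergence of the gradients give
$f_{\tau_c}(tv)\le f_{\tau_c}(0)$ for large $c$, which is the claim.
If $t>1$, we use that $\tau_c\le\sigma$ and that $\sigma$ decreases
pathwise when the drifts of all $Y^a$ increase. This gives
\[
\EE_\theta\tau_c\le\EE_\theta\sigma\le\ell+\sqrt\ell\,f_\sigma(v)\le
\ell+\sqrt\ell\,\big(f(0)-\gamma+o(1)\big).
\]
For large $c$ this is less than $T(c)=\ell+\sqrt\ell\,(f(0)+o(1))$.
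\epf

\section{Probability of a wrong decision}

In this section we prove the corresponding bound for the error
probability. The bound is delicate even far from $\Lambda$. If some
competing hypotheses are made implausible while others are left in
place, then the error probability is unchanged to the first order. The
comparison is decided by the second term in \eqref{H}.

\stat{Proposition 10.}{For large $c$ we have
$\PP_\theta(d_c\ne\nu(\theta))\le\alpha(c)$ for all
$\theta\in\Theta$.}

\pf We may assume that $\theta\in\Theta_\lambda$. Put
$\delta_a=a\cdot\theta-1\ge0$ for $a\in A$. By the symmetry of the
rule and \eqref{gir}, for $\nu\in\Lambda'$ we have
\begin{equation}\label{err}
\PP_\theta(d_c=\nu)=\PP_{w_\nu^{-1}\theta}(d_c=\lambda)=\EE_\theta
\big[e^{-\theta\cdot(X_{\tau_c}-w_\nu X_{\tau_c})};\,d_c=\lambda\big].
\end{equation}
On $\{d_c=\lambda\}$ we have $m_A(X_{\tau_c})\ge\ell-K_0\ge\ell/2$.
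Lemma 5 thus gives three facts about the integrand in \eqref{err}. It
does not decrease when $\theta$ is replaced by $\lambda$. It is at
most $Kc^{-k_\nu}$. For $\nu=\lambda-a$ with $a\in A$ it equals
\begin{equation}\label{near}
e^{-(1+\delta_a)Y^a_{\tau_c}}\ \le\ L^a_{\tau_c}\,e^{-\delta_a\ell/2}.
\end{equation}

1.\ We first bound $\alpha(c)$ from below. Let
$\rho=\tau_{A,\ell+\eps}$. By \eqref{sand} we have $\tau_c\le\rho$,
and $cL^a_\rho\le K$. Using \eqref{err} with $\theta=\lambda$, and
optional sampling for the positive martingales $L^a$, we get
\[
c\,\alpha(c)\ge c\sum_{a\in A}\EE[L^a_{\tau_c};d_c=\lambda]\ge c\sum_{
a\in A}\EE[L^a_\rho;d_c=\lambda]\ge e^{-\eps}H_A(\ell+\eps)-K\alpha(c).
\]
By Proposition 7 and \eqref{Rc} it follows that
\begin{equation}\label{alow}
c\,\alpha(c)\ge1+\frac{\kappa_A}{2\sqrt\ell}+o(\ell^{-1/2}).
\end{equation}

2.\ We next prove a local inequality. Let $(\tau,J)$ be one of the
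first two pairs in \eqref{kinds}, and put $W_a=cL^a_\tau I(\Omega')$
for $a\in J$. Let $W$ be $\cF_\tau$-measurable with
$\sum_{a\in J}W_a\le W\le K$. Suppose that
$\delta:=\max_{a\in J}\delta_a\le\ell^{-3/4}$. Let $\theta'-\lambda$
be the orthogonal projection of $\theta-\lambda$ on the span of $J$.
We claim that for large $c$
\begin{equation}\label{loc}
\EE_{\theta'}\Big[W-\sum_{a\in J}W_a\big(1-e^{-\delta_a\ell/2}\big)
\Big]\le\EE W.
\end{equation}
Indeed, $a\cdot\theta'=1+\delta_a$ for $a\in J$. Hence $\tau$ is
finite under $\PP_{\theta'}$ and $|\theta'-\lambda|\le K\delta$. The
relative entropy of $\PP$ with respect to $\PP_{\theta'}$ on
$\cF_\tau$ equals $|\theta'-\lambda|^2\,\EE\tau/2\le K\delta^2\ell$.
The integrand in \eqref{loc} lies in $[0,K]$. By Pinsker's inequality,
replacing $\EE_{\theta'}$ by $\EE$ thus changes the left-hand side by
at most $K\delta\ell^{1/2}$. On the other hand, \eqref{mass} gives
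\[
\sum_{a\in J}\big(1-e^{-\delta_a\ell/2}\big)\,\EE W_a\ \ge\ \tfrac13\,
\ell^{-1/8}\,(1\wedge\delta\ell)\ \ge\ \tfrac13\,\delta\,\ell^{5/8}.
\]
This is at least $K\delta\ell^{1/2}$ for large $c$, which proves
\eqref{loc}.

\medskip

3.\ Now let $J=\{a\in A\mid\delta_a\le\ell^{-3/4}\}$, and suppose
first that $J=A$. Then $\theta-\theta'$ is a multiple of $\one$, so we
may take $\theta=\theta'$. Let $\tau=\tau_c$ and
\[
W=c\,I(d_c=\lambda)\sum_{\nu\in\Lambda'}e^{-\lambda\cdot(X_{\tau_c}-
w_\nu X_{\tau_c})}.
\]
By \eqref{err} we have $\EE W=c\,\alpha(c)$. By the three facts above,
$c\,\PP_\theta(d_c\ne\lambda)$ is at most the left-hand side of
\eqref{loc}. The claim follows in this case.

\medskip

4.\ Suppose finally that $J\ne A$. The decisions $\nu$ with
$k_\nu\ge2$ contribute $O(1/c)$ to $c\,\PP_\theta(d_c\ne\lambda)$. By
\eqref{near}, the decisions $\lambda-a$ with $a\notin J$ contribute
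$O(\exp(-\ell^{1/4}/2))$. If $J$ is empty, the claim follows from
\eqref{alow}.

Otherwise let $\tau=\tau_{J,\ell-\eps}$. On $\{d_c=\lambda\}$ we have
$\tau\le\tau_c$, by \eqref{sand} and because $G_J\ge G_A$. Under
$\PP_\theta$ the process $Y^a$ has drift $1+\delta_a$ and variance
$2$, so $e^{-(1+\delta_a)Y^a}$ is a positive martingale. Optional
sampling at $\tau\le\tau\vee\tau_c$ gives
\[
c\sum_{a\in J}\PP_\theta(d_c=\lambda-a)\le c\sum_{a\in J}\EE_\theta\,
e^{-(1+\delta_a)Y^a_\tau}\le\EE_\theta\sum_{a\in J}W_a\,e^{-\delta_a
\ell/2}.
\]
The last integrand is a functional of $(Y^a)_{a\in J}$, whose law is
the same under $\PP_\theta$ and $\PP_{\theta'}$. By \eqref{loc} with
$W=\sum_{a\in J}W_a$, its expectation is at most
$\EE W=e^\eps H_J(\ell-\eps)$. Proposition 7 now yields
\[
c\,\PP_\theta(d_c\ne\lambda)\le1+\frac{\kappa_J}{2\sqrt\ell}+o(\ell^{
-1/2})
\]
uniformly in $\theta$. There are finitely many sets $J$, and
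$\kappa_J<\kappa_A$ by \eqref{strict}. Comparison with \eqref{alow}
completes the proof. \epf

\section{Solution to the constrained problem}

In this section we solve \eqref{con} and draw some consequences.

\stat{Theorem 11.}{For every ranking goal $\lambda$ and either choice
of $\TT$ there are $c_0<\infty$ and $\alpha_0>0$ with the following
properties.

{\rm(i)} For every $c\ge c_0$ we have
\begin{equation}\label{both}
\sup_{\theta\in\Theta}\EE_\theta\tau_c=T(c),\qquad\sup_{\theta\in
\Theta}\PP_\theta(d_c\ne\nu(\theta))=\alpha(c).
\end{equation}
The rule $(\tau_c,d_c)$ is optimal in \eqref{lag}, and it is optimal
in \eqref{con} with $\alpha=\alpha(c)$.

{\rm(ii)} For every $\alpha\in(0,\alpha_0]$ there is $c>c_0$ such that
$\alpha(c+)\le\alpha\le\alpha(c-)$. The value of \eqref{con} is then
$R(c)-c\,\alpha$. If $\alpha=\alpha(c)$, it is attained by
$(\tau_c,d_c)$. Otherwise it is attained by an initial coin toss
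between the limits $\tau_{c-}$ and $\tau_{c+}$, followed by the most
likely decision.}

\pf (i) The identities \eqref{both} are Propositions 9 and 10.
Optimality in \eqref{lag} follows from \eqref{lower}. Moreover,
\eqref{lower} shows for any $c$ and $\alpha$ that a rule with error
probabilities at most $\alpha$ on $\Lambda$ satisfies
\begin{equation}\label{low2}
\max_{\nu\in\Lambda}\EE_\nu\tau\ge R(c)-c\,\alpha.
\end{equation}
For $\alpha=\alpha(c)$ the right-hand side is $T(c)$.

(ii) The function $R$ is concave, and $\alpha(c)$ is a supergradient
of $R$ at $c$. Hence $\alpha(c)$ is non-increasing. It is positive,
and it tends to zero by \eqref{Rc}. With $\alpha_0=\alpha(c_0+1)$ we
can thus take $c=\sup\{c'\mid\alpha(c')\ge\alpha\}$.

Since $V/c$ is non-increasing in $c$ and $M/c$ does not depend on $c$,
the time $\tau_c$ is non-decreasing in $c$. Its one-sided limits
$\tau_{c\pm}$ are stopping times dominated by $\tau_{c+1}$, which is
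integrable under $\PP_\theta$ for $\theta\in\Theta$. As $c'$ tends to
$c$ from either side, the point $X_{\tau_{c'}}$ converges. By
\eqref{sand} it lies in $\Theta_\nu$ when $d_{c'}=\nu$. These sets are
closed and disjoint, so $d_{c'}$ eventually equals the most likely
decision at the limiting time.

By dominated convergence, both limiting rules have their largest
expected observation time and their largest error probability on
$\Lambda$. There the error probabilities are $\alpha(c\pm)$, and the
expected times are $R(c)-c\,\alpha(c\pm)$ because $R$ is continuous.
The mixture whose error probability on $\Lambda$ equals $\alpha$
therefore meets the constraint in \eqref{con} and attains the bound
\eqref{low2}. \epf

The following three comments concern the selection of the best
coordinate, so that $\lambda=e_1$.

\medskip

1.\ \emph{The rule also gives protection outside the preference zone.}
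For large $c$ and every $\theta\in\R^N$, the probability of selecting
a coordinate whose drift is at least $1$ below the largest is at most
$\alpha(c)$. To see this for $\theta\notin\Theta$, assume that
$\theta_1$ is the largest drift. The decisions in question are
$\lambda-a$ with $\delta_a\ge0$, and these $a$ form a proper subset of
$A$. The identity \eqref{err} holds for all $\theta$, so step 4 of the
proof of Proposition 10 applies with
$J=\{a\mid0\le\delta_a\le\ell^{-3/4}\}$.

\medskip

2.\ \emph{The rule of Bechhofer, Kiefer and Sobel is not optimal in
\eqref{con}} when $\TT=[0,\infty)$, $N\ge3$ and $\alpha$ is small. If
it were, it would be a Bayes rule for the value of $c$ in Theorem
11(ii), so it would stop in $D$ almost surely. Its exit law charges
every relatively open subset of the surface $\{\pi_1=1-\alpha\}$, so
this surface would lie in $D_\lambda$. On it we have
$\sum_ae^{-a\cdot x}=\alpha/(1-\alpha)$. Taking for $\tau$ in
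\eqref{U} the first passage time of $Y^a$ to a level $s\downarrow0$
shows that $g(z)\ge z_a$. Letting all terms of the sum but one tend to
zero, we would get $c\,\alpha\le e^{\eps}$ from \eqref{sand}. This
contradicts \eqref{alow}, since $\alpha\ge\alpha(c+)$ and $\kappa_A>0$
for $N\ge3$.

\medskip

3.\ \emph{The restriction on $c$ in \eqref{both} cannot be removed.}
Let $\TT=[0,\infty)$ and fix any $c>0$. Since $R(c)\le c$, we have
$T(c)\le c\,(1-\alpha(c))$. The relative entropy of $\PP_{e_1}$ with
respect to $\PP_0$ on $\cF_{\tau_c}$ is $T(c)/2$, and
$\PP_0(d_c=e_1)\le1/N$. Hence $(1-\alpha(c))\log N\le\log2+c/2$, and
so $T(c)\to0$ as $N\to\infty$.

Now fix $N$ and let $\theta=(1,0,-k,\dots,-k)$ with $k\to\infty$. The
compact set $\{\pi_1=\pi_2=\max_i\pi_i\}$ lies in the relatively open
set $\{V<M\}$, because waiting there for a short time $t$ lowers the
expected loss by an amount of order $\sqrt t$ (cf.\ \cite[Proposition
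6]{EPZ}). For a fixed path of $B$ there is thus $t_0>0$, independent
of $k$, before which the rule does not stop. After $t_0$ the process
$\pi(X)$ converges locally uniformly to the posterior process of the
problem with two coordinates. By Fatou's lemma,
$\liminf_k\EE_\theta\tau_c$ is at least the value of $T(c)$ for $N=2$,
which is positive. The first identity in \eqref{both} therefore fails
for large $N$, although the sum of the two terms is always controlled
by Theorem 4.

\medskip

We end by stating what the results say about the rule from which we
started. Undoing the scaling of Section 3 replaces $c$ by $c\mu^2$.

\stat{Corollary 12.}{Let a three-dimensional Brownian motion be
observed continuously. Suppose that its three drifts are unknown,
except that the largest exceeds the other two by at least $\mu>0$.
Consider the optimal rule of \cite{EPZ} for the drift $\mu$, the
constant $c$ and the prior $(\frac13,\frac13,\frac13)$. For every
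$c>0$ this rule is optimal in \eqref{lag}. If $c\mu^2\ge c_0$, then it
also minimises the largest expected observation time among all rules
whose largest error probability does not exceed its own.}

\pf The rule in question is \eqref{rule} with $N=3$, $\lambda=e_1$ and
$\TT=[0,\infty)$, so Theorems 4 and 11(i) apply. \epf

\end{document}
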